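\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\Law}{\mathcal L^1}
\newcommand{\ov}{\overline}
\newcommand{\un}{\underline}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\title[A sharp threshold for uniqueness in submodular MFGs]{A sharp correlation threshold for uniqueness in submodular mean field games with common noise}
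\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider mean field games with one population at each site of $\Z^d$. Every population has its own Brownian common noise, and the costs are submodular, have finite range and derive from a potential. We determine how correlated the noises must be in order to force uniqueness. If $d\ge2$ and the correlations decay like $|i-j|^{-a}$, then all these games have a unique equilibrium if and only if $a\le1$. For $a\le 1$ the horizon, the strength of the interaction and the intensity of the noise are arbitrary, and every weak equilibrium is strong, although there is no aggregate uncertainty. For $a>1$ an explicit nearest neighbour game has several strong equilibria. The latter fact is proved by a renormalization argument based on lattice operations on controlled trajectories.
\end{abstract}

\maketitle

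\section{Introduction}
Mean field games (MFGs, in short), introduced in \cite{HMC,LL}, describe the equilibria of large populations of interacting players. In a submodular MFG each player has an incentive to follow the others, so expectations can be self-fulfilling and several equilibria may coexist. For such games with common noise, Dianetti \cite{Dia} constructed a minimal and a maximal \emph{strong} equilibrium, that is, equilibria adapted to the common noise. That theory does not say when the two coincide.

It has been known since \cite{FP,BFP} in economics, and since \cite{FT} in MFG theory, that a noise shared by \emph{all} the players can restore uniqueness, while purely idiosyncratic noise does not. Actual shocks lie in between: they are shared by the players of a region, and their correlation fades with the distance. This paper asks how much correlation is needed for uniqueness. For submodular potential games it finds the exact decay exponent, and settles the critical case.

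\subsection*{The results}
There is one population at each site $i\in\Z^d$. Given the random flows $\mu=(\mu^j)_{j\in\Z^d}$ of all the populations, a player of population $i$ minimizes
\begin{equation}\label{eq:game}
\begin{split}
&\E\bigg[\int_0^T\Big(\frac12|\alpha_t|^2+f^i(t,X_t,\mu_t)\Big)dt+f^i(T,X_T,\mu_T)\bigg],\\
&\text{subject to }dX_t=\alpha_tdt+\sigma dW_t+dB^i_t,\quad X_0=\xi .
\end{split}
\end{equation}
Here $W$ is idiosyncratic, and the common noises satisfy $\E[B^i_tB^j_t]=t\gamma(i-j)$. At equilibrium, $\mu^i$ is the conditional law of the optimal state. The costs are translation invariant, have finite range, are convex in the own state, are submodular and derive from a potential (Assumption \ref{ass}).

Suppose that $\gamma(i)$ is comparable to $(1+|i|)^{-a}$, with $a>0$. We prove the following.
\begin{enumerate}
\item If $a\le1$, each of these games has exactly one equilibrium, even among weak equilibria. It is strong, and the iteration of the best reply map converges to it from any initial guess. No smallness condition is imposed.
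\item If $a>1$ and $d\ge2$, this fails for an explicit nearest neighbour game.
\item For every $a$, and also for independent noises $B^i$, uniqueness holds for all but countably many translates of the initial condition.
\end{enumerate}
The threshold $a=1$ is the same in all dimensions $d\ge2$. Since the spatial averages of $B$ vanish for every $a>0$, statement (1) shows that restoration of uniqueness does not require aggregate uncertainty.

The exponent has a heuristic explanation. By time $\tau$ the noise can lift a whole cube of side $L$ by $(\tau L^{-a})^{1/2}$, while the players move it by about $\tau$. The noise therefore prevails until $\tau\approx L^{-a}$, when it has produced a displacement $L^{-a}$. The populations outside the cube act on it like a uniform displacement of order $1/L$, the ratio of surface to volume. The noise overrules them when $L^{-a}\gtrsim 1/L$.

The proof of (1) follows this picture. The proof of (2) is harder, because for correlated noises the equilibria are not given by an explicit Gibbs measure to which Peierls' argument could be applied. We rely on two inequalities instead. First, a planner who must choose in advance among $n$ objectives in a cube of side $R$ loses at most a multiple of $R^{-a}\log n$ per site. Second, by submodularity and symmetry, the cost of realizing a product of sign patterns is at most the sum of the costs of the factors. Together they turn a cheap strategy with a few large domain walls into a cheap strategy with many smaller ones, which allows an induction on the scale.

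\subsection*{Related literature}

\subsubsection*{Submodular MFGs}
The lattice approach of Topkis \cite{To} was developed for diffusive MFGs in \cite{DFFN}, and with common noise in \cite{Dia}. Lemma \ref{lem:extremal} adapts the monotone iteration of \cite{Dia}, and we use throughout the observation of \cite{DFFN,Dia} that controlled trajectories form a lattice. Daudin, Jackson and Seeger \cite{DJS} recently proved that, for submodular potential MFGs without common noise and generic initial laws, the open-loop $N$-player games select the minimizer of the potential. They also use a one-sided bound of the type \eqref{eq:comparison}.

\subsubsection*{Restoration of uniqueness}
The papers \cite{FP,BFP} treat binary coordination games with one aggregate shock, by translating the path of the shock. For MFGs, uniqueness has been restored in linear-quadratic models \cite{FT,DFT}, by infinite dimensional noises acting on a single population \cite{Del19,DO}, and on finite state spaces \cite{BCCD}. Proposition \ref{prop:finite}, an auxiliary result for finitely many populations, is in this spirit and uses the induction in time of \cite{Del02}. Its constants are not uniform in the number of populations, and by (2) they cannot be.

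\subsubsection*{Games on infinite graphs}
Stochastic differential games on sparse or infinite graphs are studied in \cite{LS,Red,NT,CR}. These works concern regimes in which well-posedness comes from the costs or from a short horizon, rather than from the correlation of the noise.

\subsubsection*{Random field models}
Statement (3) is an analogue of the criterion of Lebowitz and Martin-L\"of \cite{LML} for the Ising model. The comparison of a boundary effect with a shift of the disorder in (1) comes from Imry and Ma \cite{IM} and Aizenman and Wehr \cite{AW}. For a frozen field their heuristics gives the threshold $a=2$ (see \cite{Nat}). Here the noise is revealed gradually and the players react to it, which changes the exponent. Order in the random field Ising model was proved by renormalization in \cite{BK} and by a Peierls argument in \cite{DZ}. We borrow the idea of an induction on scales, but not the arguments of these papers.

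\subsection*{Outline of the paper}
Section \ref{sec:main} contains the model and the statements. Section \ref{sec:aux} proves three preliminary results and Section \ref{sec:proofs} the main theorems. Section \ref{sec:ex} gives examples. An inequality for control problems is deferred to Appendix \ref{app}.

\subsection*{General notation}
We write $\Lambda_L=\{0,\dots,L-1\}^d$, $e_1,\dots,e_d$ for the canonical basis, $\mathbf 1=e_1+\dots+e_d$, and $\avg_Q$ for the average over a finite set $Q$. The shifts of a family indexed by $\Z^d$ are $(\theta_zx)^i=x^{i+z}$. The set $\mathcal P_2$ of probability measures on $\R$ with a second moment carries the Wasserstein distance $\mathcal W_2$ and the first order stochastic dominance. The mean of $\nu\in\mathcal P_2$ is $[\nu]$. Products are ordered componentwise. The value of a constant $C$ may vary between formulas.

\section{Problem formulation and main results}\label{sec:main}

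\subsection{The MFG problem}
Fix $T>0$, $\sigma\ge0$ and a positive semidefinite function $\gamma:\Z^d\to\R$. A \emph{basis} is a filtered space $(\Omega^0,\mathbb F^0,\P^0)$ with a continuous adapted centered Gaussian family $B=(B^i)_{i\in\Z^d}$, such that $\E[B^i_sB^j_t]=(s\wedge t)\gamma(i-j)$ and the increments of $B$ after $t$ are independent of $\F^0_t$. The \emph{canonical basis} is the path space of $B$ with its natural filtration.

A second space $(\Omega^1,\mathbb F^1,\P^1)$ carries a Brownian motion $W$ and an independent square integrable real variable $\xi$, which generate $\mathbb F^1$. We work on the product space, with the usual augmentation $\mathbb F$ of the product filtration. As in \cite[Vol.~II]{CD}, $\Law(Z)$ is the law of $Z(\omega^0,\cdot)$ under $\P^1$. For a family $Z=(Z^i)_i$ it denotes the family of these laws. A \emph{control} is a square integrable $\mathbb F$-progressively measurable real process. Set $\pi=dt+\delta_T$.

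\begin{assumption}\label{ass}
There are a finite set $\mathcal N\subset\Z^d$ containing $0$ and measurable functions $\Phi(t,\mu)$ and $\varphi_k(t,x,\mu)$, $k\in\mathcal N$, depending on $\mu$ only through $(\mu^k)_{k\in\mathcal N}\in\mathcal P_2^{\mathcal N}$, with the following properties.
\begin{enumerate}
\item (Regularity and convexity) Each $\varphi_k$ is bounded, Lipschitz in $(x,\mu)$ uniformly in $t$, and nondecreasing in $x$.
\item (Submodularity) Each $\varphi_k$ is nonincreasing in $\mu$.
\item (Potential) $\varphi_k(t,\cdot,\mu)$ is the Lions derivative of $\Phi(t,\cdot)$ with respect to $\mu^k$, and
\[
\partial_xf^i(t,x,\mu)=\sum_{k\in\mathcal N}\varphi_k(t,x,\theta_{i-k}\mu).
\]
\end{enumerate}
We normalize $f^i(t,0,\mu)=0$ and $\Phi(t,(\delta_0)_k)=0$.
\end{assumption}
Thus the game derives from the formal potential $\sum_j\Phi(t,\theta_j\mu)$.

\begin{definition}
An equilibrium on a given basis is an $\mathbb F^0$-adapted flow $\mu=(\mu^i)_{i\in\Z^d}$ such that $\mu^i_t=\Law(X^i_t)$ for all $i$ and $t$, where $X^i$ is optimal for \eqref{eq:game}. It is strong if it is adapted to the completed filtration of $B$. Equilibria on arbitrary bases are also called weak.
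\end{definition}

Two quantities measure the correlation of the noise. For finite $\Lambda\subset\Z^d$, let
\[
v(\Lambda)=\min\Big\{\sum_{i,j\in\Lambda}\nu_i\nu_j\gamma(i-j)\ \Big|\ \nu_i\ge0,\ \sum_{i\in\Lambda}\nu_i=1\Big\},\qquad v_L=v(\Lambda_L).
\]
This is the variance which cannot be removed by averaging over $\Lambda$. Let also $\lambda_L$ be the largest eigenvalue of $(\gamma(i-j))_{i,j\in\Lambda_L}$. Note that $v_L\le\lambda_L/L^d$.

\subsection{The related forward-backward system}
Let $\Lambda\subset\Z^d$. Consider measurable functions $q^i(t,x,\mu)$, $i\in\Lambda$, each depending on finitely many coordinates of $\mu\in\mathcal P_2^\Lambda$. We call $q$ \emph{cooperative} if each $q^i$ is nonincreasing in $x$, nondecreasing in $\mu$ and, for some $M,K\ge1$,
\[
|q^i|\le M,\qquad |q^i(t,x,\mu)-q^i(t,x',\mu')|\le K\big(|x-x'|+\sup_j\mathcal W_2(\mu^j,\mu'^j)\big).
\]
Given $t\in[0,T]$ and square integrable $\F_t$-measurable variables $\zeta^i$, consider the McKean-Vlasov system, for $i\in\Lambda$ and $s\in[t,T]$,
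\begin{equation}\label{eq:system}
\begin{split}
X^i_s&=\zeta^i+\int_t^sY^i_rdr+\sigma(W_s-W_t)+B^i_s-B^i_t,\\
Y^i_s&=\E\bigg[\int_{[s,T]}q^i(r,X^i_r,\Law(X_r))\,\pi(dr)\,\Big|\,\F_s\bigg].
\end{split}
\end{equation}
Every solution satisfies $|Y^i|\le M':=M(T+1)$. Under Assumption \ref{ass}, the family $q^i=-\partial_xf^i$ is cooperative on $\Z^d$. Since \eqref{eq:game} is convex, its first order condition is necessary and sufficient. Hence the equilibria are the flows $\Law(X)$, where $X$ solves \eqref{eq:system} with $t=0$ and $\zeta^i=\xi$.

\begin{lemma}[Extremal solutions]\label{lem:extremal}
Let $q$ be cooperative on $\Lambda$.
\begin{enumerate}
\item System \eqref{eq:system} has solutions $(\un X,\un Y)$ and $(\ov X,\ov Y)$ such that $\un X\le X\le\ov X$ for every solution. For $t=0$ and $\zeta^i=\xi$, they are the same adapted functionals of $(\xi,W,B)$ on every basis.
\item Let $(X',Y')$ solve the system on $[t,T]$ for a cooperative $q'$ on $\Lambda'\supset\Lambda$, with initial data $\zeta'$. If $q'^i\le q^i$ and $\zeta'^i\le\zeta^i$ for $i\in\Lambda$, then, on $\Lambda$,
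\begin{equation}\label{eq:comparison}
X'\le\ov X\qquad\text{and}\qquad Y'_t\le\ov Y_t+K(\zeta-\zeta').
\end{equation}
The symmetric statement holds for the minimal solution.
\item If $\E[\ov Y^i_t]=\E[\un Y^i_t]$ for all $i\in\Lambda$, then $\ov X=\un X$.
\end{enumerate}
\end{lemma}

\begin{proposition}[Finitely many populations]\label{prop:finite}
Let $\Lambda$ be finite with $v(\Lambda)>0$, and let $q$ be cooperative on $\Lambda$. On the canonical basis, \eqref{eq:system} has exactly one solution for every $(t,\zeta)$.
\end{proposition}

A \emph{trajectory} from $(t,\zeta)$ is a process as in the first line of \eqref{eq:system}, with arbitrary controls $\alpha^i$ in place of $Y^i$. The difference of two trajectories is absolutely continuous. Therefore their minimum and maximum are trajectories, whose controls are, at almost every time, a permutation of the two given ones.

\begin{lemma}[Projection decreases the potential]\label{lem:projection}
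Let $\Lambda$ be finite and $q$ cooperative. Suppose that each $-q^i$ is the Lions derivative in $\mu^i$ of one function $\Xi(t,\mu)$, vanishing at $(\delta_0)_i$. For a trajectory $X$ from $(t,\zeta)$, set
\[
\mathcal J(X)=\E\bigg[\frac12\sum_{i\in\Lambda}\int_t^T|\alpha^i_s|^2ds+\int_{[t,T]}\Xi(s,\Law(X_s))\,\pi(ds)\bigg].
\]
Then $\mathcal J((X\wedge\ov X)\vee\un X)\le\mathcal J(X)$. In particular, if \eqref{eq:system} has only one solution, then this solution minimizes $\mathcal J$.
\end{lemma}

\subsection{Main results: the uniqueness threshold}

\begin{theorem}[Uniqueness]\label{thm:unique}
Let $d\ge1$ and let Assumption \ref{ass} hold.
\begin{enumerate}
\item If $\limsup_{L\to\infty}Lv_L>0$, then on every basis there is exactly one equilibrium, and it is strong. For any initial flow, the iterated best replies converge a.s.\ to the equilibrium trajectories, at every site and time.
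\item If only $v_L>0$ for all $L$, the same holds for the initial condition $\xi+s$, for all $s\in\R$ outside a countable set.
\end{enumerate}
\end{theorem}

For the converse, take $T=1$, $\E[\xi]=0$, any $\sigma\ge0$, no running cost, and
\begin{equation}\label{eq:ising}
f^i(1,x,\mu)=-x\Big(c\tanh[\mu^i]+\big(1-\tanh^2[\mu^i]\big)\sum_{|j-i|=1}\tanh[\mu^j]\Big),\qquad c\ge4d.
\end{equation}
Assumption \ref{ass} holds with $\mathcal N=\{0,e_1,\dots,e_d\}$ and
\[
\Phi(1,\mu)=-\sum_{k=1}^d\Big(\frac c{2d}\big(\log\cosh[\mu^0]+\log\cosh[\mu^{e_k}]\big)+\tanh[\mu^0]\tanh[\mu^{e_k}]\Big).
\]
Indeed, for $c\ge4d$ all the second derivatives of this function of the means are nonpositive.

\begin{theorem}[Multiplicity]\label{thm:multi}
Let $d\ge2$ and $a>1$. For every large enough $c$ there is $\varepsilon>0$ such that, if
\begin{equation}\label{eq:lambda}
\lambda_R\le\varepsilon^2R^{d-a}\qquad\text{for all }R\ge1,
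\end{equation}
then the maximal and the minimal equilibria of the game \eqref{eq:ising} satisfy
\[
\E\big[\tanh[\ov\mu^i_1]\big]=-\E\big[\tanh[\un\mu^i_1]\big]\ge\frac12,\qquad i\in\Z^d.
\]
\end{theorem}

\begin{corollary}[Sharp threshold]\label{cor}
Let $d\ge2$, $a>0$ and $C^{-1}(1+|i|)^{-a}\le\gamma(i)\le C(1+|i|)^{-a}$. The following are equivalent.
\begin{enumerate}
\item $a\le1$.
\item Every game satisfying Assumption \ref{ass} has only one strong equilibrium.
\item In every such game, every weak equilibrium is strong.
\end{enumerate}
\end{corollary}

\begin{remark}[What is not proved]
The proof of Theorem \ref{thm:unique} uses the potential in an essential way, and we do not determine the threshold for submodular games without a potential. Also, the two theorems cover all power laws but not all covariances. For instance, a decay like $(|i|\log|i|)^{-1}$ is left open when $d\geq 2$.
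\end{remark}

\section{Proofs of Lemma \ref{lem:extremal}, Proposition \ref{prop:finite} and Lemma \ref{lem:projection}}\label{sec:aux}

\subsection{Proof of Lemma \ref{lem:extremal}}
Consider first one player who starts from $(t,\zeta)$ and has marginal cost $-p(r,x)$, where $p$ is progressively measurable, bounded, and Lipschitz and nonincreasing in $x$. The cost is a continuous, coercive and strictly convex function of the control. Its unique minimizer $\alpha$, with trajectory $X$, is characterized by
\begin{equation}\label{eq:foc}
\E\int_t^T\alpha_s\dot Z_sds=\E\int_{[t,T]}p(r,X_r)Z_r\,\pi(dr)
\end{equation}
for all $Z=\int_t^\cdot\dot Z_sds$ with $\dot Z$ a control. Equivalently, $\alpha_s=\E[\int_{[s,T]}p(r,X_r)\pi(dr)|\F_s]$.

Let $(\alpha',X')$ correspond to $p'\le p$ and $\zeta'\le\zeta$. Testing both conditions with $Z=(X'-X)^+$ gives
\[
\E\int_t^T|\dot Z_s|^2ds=\E\int_{[t,T]}\big(p'(r,X'_r)-p(r,X_r)\big)Z_r\,\pi(dr)\le0 .
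\]
Hence $X'\le X$: the optimal trajectory is nondecreasing in $(p,\zeta)$.

\smallbreak\noindent\emph{Claim 1.}
Let $\ov X^{0,i}$ be optimal for $p\equiv M$, and let $\ov X^{n+1,i}$ be optimal for $p(r,x)=q^i(r,x,\Law(\ov X^n_r))$. By induction, $\ov X^n$ decreases in $n$ and dominates every solution. The controls are bounded by $M'$, so by dominated convergence the limit $\ov X$ solves \eqref{eq:system}. Starting from $p\equiv-M$ we obtain $\un X^n\uparrow\un X$.

If $t=0$ and $\zeta^i=\xi$, the iterates computed in the filtration of $(\xi,W,B)$ also satisfy the first order condition in $\mathbb F$, because future increments of the noises are independent of the past. So they do not depend on the basis.

\smallbreak\noindent\emph{Claim 2.}
The same induction gives $X'\le\ov X^n$ on $\Lambda$. Fix $i\in\Lambda$ and set
\[
Z=\ov X^i-X'^i\ge0,\qquad U=\ov Y^i-Y'^i+KZ.
\]
The difference $g_r=q^i(r,\ov X^i_r,\Law(\ov X_r))-q'^i(r,X'^i_r,\Law(X'_r))$ is at least $-KZ_r$. Thus $U_T\ge0$, and the drift of $U$ is $-g+KU-K^2Z\le KU$. Therefore $e^{-Ks}U_s$ is a nonnegative supermartingale. The inequality $U_t\ge0$ is \eqref{eq:comparison}.

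\smallbreak\noindent\emph{Claim 3.}
Take $X'=\un X$ above. Then $\E[U_t]=0$, so $U\equiv0$. This means $\dot Z=-KZ$ with $Z_t=0$, whence $Z\equiv0$.\qed

\subsection{Proof of Proposition \ref{prop:finite}}

\subsubsection{Shifts of the noise}\label{sec:shift}
Let $\Lambda$ be finite with $v=v(\Lambda)>0$, let $\nu$ attain the minimum defining $v$, and set $h^i=v^{-1}\sum_j\gamma(i-j)\nu_j$ for $i\in\Z^d$. The optimality of $\nu$ and the Cauchy-Schwarz inequality give
\begin{equation}\label{eq:h}
1\le h^i\le\sqrt{\gamma(0)/v},\qquad i\in\Lambda .
\end{equation}
On the canonical basis, let $\Psi$ be the map which adds to $B$ the drift $uh$ during $[t,t']$, where $u\in\R$. By Girsanov's theorem, $\E[G\circ\Psi|\F_t]=\E[\varrho G|\F_t]$ for bounded $G$, where
\[
\varrho=\exp\Big(\frac uv\sum_j\nu_j(B^j_{t'}-B^j_t)-\frac{u^2(t'-t)}{2v}\Big).
\]
The variable $\varrho$ is independent of $\F_t$, and
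\begin{equation}\label{eq:rho}
\E[\varrho^2]=e^{u^2(t'-t)/v},\qquad\E|\varrho-1|\le|u|\sqrt{(t'-t)/v}.
\end{equation}
The map $\Psi$ does not change the increments of $B$ after $t'$. Composition with it commutes with $\Law$ and, for $s\ge t'$, with $\E[\,\cdot\,|\F_s]$. Consequently, if $(X,Y)$ solves \eqref{eq:system} on $[t,T]$, for any index set, then $(X,Y)\circ\Psi$ solves it on $[t',T]$, with initial data $X_{t'}\circ\Psi$.

\subsubsection{A Lipschitz estimate}
Let $\|\cdot\|$ be the essential supremum over $\omega$ and $i\in\Lambda$. Say that $\mathbf L(t,\Gamma)$ holds if
\[
\|Y_t-Y'_t\|\le\Gamma\|X_t-X'_t\|
\]
for any two solutions on $[t,T]$. By Claim 3 of Lemma \ref{lem:extremal}, it suffices to find $\Gamma$ such that $\mathbf L(t,\Gamma)$ holds for all $t$. Let $H=\max_\Lambda h$, let $\Gamma\ge4K(1+T)$, and put $\tau=1/(16H\Gamma)$. In both steps below, $\delta=\|X_t-X'_t\|$, which we may assume finite.

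\smallbreak\noindent\emph{Step 1.}
Assume $\mathbf L(t',\Gamma')$ with $\Gamma'\le\Gamma$, and let $t'-\tau\le t\le t'$. The finite number $D=\sup_{s\in[t,t']}\|Y_s-Y'_s\|$ satisfies $D\le(\Gamma'+2KT)(\delta+\tau D)$. Hence $D\le2(\Gamma'+2KT)\delta$. This has two consequences. Since $\mathbf L(T,2K)$ is true, $\mathbf L(t,\Gamma)$ holds for $t\ge T-\tau$. Moreover, $\mathbf L(t+\tau,\Gamma)$ implies $\mathbf L(s,4\Gamma)$ for $s\in[t,t+\tau]$.

\smallbreak\noindent\emph{Step 2.}
We show that $\mathbf L(t+\tau,\Gamma)$ implies $\mathbf L(t,\Gamma)$ when $\Gamma$ is large. Let $(X'',Y'')$ be the maximal solution from $(t,X_t+\delta h)$. Since $X'_t\le X_t+\delta h$, \eqref{eq:comparison} gives
\begin{equation}\label{eq:lip1}
Y'_t\le Y''_t+2KH\delta .
\end{equation}
Let $\Psi$ add the drift $\delta h/\tau$ during $[t,t+\tau]$, and put $(\hat X,\hat Y)=(X,Y)\circ\Psi$. For $s\in[t,t+\tau]$,
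\[
X''_s-\hat X_s=\delta h\Big(1-\frac{s-t}\tau\Big)+\int_t^s(Y''_r-\hat Y_r)dr .
\]
By adaptedness, $(\hat X_s,\hat Y_s)$ is unchanged if the added drift is stopped at time $s$. It is therefore the initial value of a solution on $[s,T]$, and $\mathbf L(s,4\Gamma)$ applies. For $D=\sup_{s\in[t,t+\tau]}\|Y''_s-\hat Y_s\|$ we obtain $D\le4\Gamma(H\delta+\tau D)$, so that $\tau D\le\delta/2$. It follows that
\[
\|X''_s-\hat X_s\|\le2H\delta,\qquad\|X''_{t+\tau}-\hat X_{t+\tau}\|\le\delta/2,\qquad\|Y''_{t+\tau}-\hat Y_{t+\tau}\|\le\Gamma\delta/2 .
\]
Write $Y_t=\E[G|\F_t]$ with $G^i=Y^i_{t+\tau}+\int_t^{t+\tau}q^i(r,X^i_r,\Law(X_r))dr$, and similarly $Y''_t=\E[G''|\F_t]$. Then $\|G\|\le M'$ and $\|G''-G\circ\Psi\|\le(\Gamma/2+4KHT)\delta$. By \eqref{eq:rho},
\[
\big\|\E[G\circ\Psi-G|\F_t]\big\|\le\frac{M'\delta}{\sqrt{v\tau}}=4M'\delta\sqrt{H\Gamma/v}.
\]
With \eqref{eq:lip1}, this yields $Y'_t-Y_t\le(\Gamma/2+C+C\sqrt\Gamma)\delta$, where $C$ depends neither on $\Gamma$ nor on $t$. For large $\Gamma$ the right hand side is at most $\Gamma\delta$. Exchanging the two solutions gives $\mathbf L(t,\Gamma)$, and backward induction completes the proof.\qed

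\subsection{Proof of Lemma \ref{lem:projection}}
Let $\ov X^n$ be the iterates in the proof of Lemma \ref{lem:extremal}, with controls $\ov Y^n$. Suppose that $X\le\ov X^n$ and set $Z=(X-\ov X^{n+1})^+$, so that $X-Z=X\wedge\ov X^{n+1}$. Convexity gives $\frac12|\alpha^i|^2-\frac12|\alpha^i-\dot Z^i|^2\ge\ov Y^{n+1,i}\dot Z^i$. We use \eqref{eq:foc} and differentiate $\Xi$ along $X^u=X-uZ$, obtaining
\[
\mathcal J(X)-\mathcal J(X-Z)\ge\sum_i\int_0^1\E\int_{[t,T]}\Big(q^i\big(r,\ov X^{n+1,i}_r,\Law(\ov X^n_r)\big)-q^i\big(r,X^{u,i}_r,\Law(X^u_r)\big)\Big)Z^i_r\,\pi(dr)\,du .
\]
This is nonnegative, since $X^u\le\ov X^n$, and $X^{u,i}\ge\ov X^{n+1,i}$ wherever $Z^i>0$. With $M$ in place of the first $q^i$, the same computation gives $\mathcal J(X\wedge\ov X^0)\le\mathcal J(X)$ for every $X$.

Thus $\mathcal J(X\wedge\ov X^n)\le\mathcal J(X)$ for all $X$ and $n$. The controls of $X\wedge\ov X^n$ are bounded in $L^2$, so they converge weakly to those of $X\wedge\ov X$. By lower semicontinuity, $\mathcal J(X\wedge\ov X)\le\mathcal J(X)$. The maximum with $\un X$ is treated symmetrically.\qed

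\section{Proofs of Theorems \ref{thm:unique} and \ref{thm:multi} and of Corollary \ref{cor}}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:unique}}
It suffices to show that $\ov X=\un X$ on the canonical basis. Indeed, uniqueness on every basis then follows from Claim 1 of Lemma \ref{lem:extremal}, and the $(n+1)$-th iterated best reply to any flow lies between $\un X^n$ and $\ov X^n$.

By construction, $\ov X^{i+z}=\ov X^i\circ\theta_z$, where $\theta_z$ acts on $B$. Thus, for the initial condition $\xi+s$, the numbers
\[
\ov y(s)=\E[\ov Y^i_0]\ \ge\ \un y(s)=\E[\un Y^i_0]
\]
do not depend on $i$. By Claim 3 of Lemma \ref{lem:extremal}, we have to prove that they are equal.

\smallbreak\noindent\emph{Step 1: the effect of the boundary.}
Let $\Lambda=\Lambda_L$ with $v_L>0$, and let $\partial\Lambda$ be the set of $i\in\Lambda$ with $i+\mathcal N-\mathcal N\not\subset\Lambda$. With $M_0=\sum_k\sup|\varphi_k|$, define
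\[
\Xi^\pm(t,\mu)=\sum_{j:\,j+\mathcal N\subset\Lambda}\Phi(t,\theta_j\mu)\mp M_0\sum_{i\in\partial\Lambda}[\mu^i].
\]
The corresponding families $q^\pm$ are cooperative on $\Lambda$ and satisfy $q^-\le q\le q^+$. We fix $M$ and $K$ which are valid for $q$ and $q^\pm$, for all $L$.

Let $\tau\in[0,T)$ and $\zeta^i=\xi+\sigma W_\tau+B^i_\tau$. By Proposition \ref{prop:finite}, the system for $q^\pm$ has a unique solution $(X^{\pm,s},Y^{\pm,s})$ from $(\tau,\zeta+s)$. By Lemma \ref{lem:projection}, it minimizes the functional $\mathcal J^\pm$ associated with $\Xi^\pm$. Call $V^\pm(s)$ the minimum. Using the minimizer of each problem in the other one, we find
\[
|V^+(s)-V^-(s)|\le C(1+|s|)L^{d-1}.
\]
The function $V^\pm$ is Lipschitz, and the $C^1$ function $s'\mapsto\mathcal J^\pm(X^{\pm,s}+s'-s)$ touches it from above at $s$. Hence $(V^\pm)'=-L^dm^\pm$ almost everywhere, where $m^\pm(s)=\avg_{i\in\Lambda}\E[Y^{\pm,s,i}_\tau]$. Therefore
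\begin{equation}\label{eq:boundary}
\int_{-r}^r\big(m^+(s)-m^-(s)\big)ds\le\frac{C(1+r)}L,\qquad r>0,
\end{equation}
with $C$ independent of $L$, $\tau$ and $r$.

\smallbreak\noindent\emph{Step 2: proof of Claim 2.}
Take $\tau=0$. By \eqref{eq:comparison}, $m^-\le\un y\le\ov y\le m^+$. Letting $L\to\infty$ in \eqref{eq:boundary} gives $\un y=\ov y$ almost everywhere. Again by \eqref{eq:comparison}, the functions $\ov y(s)+Ks$ and $\un y(s)+Ks$ are nondecreasing. They thus agree at all their common continuity points, that is, outside a countable set.

\smallbreak\noindent\emph{Step 3: proof of Claim 1.}
Let $L\to\infty$ along a sequence on which $Lv_L$ is bounded away from zero, and take $\tau=1/L$. Fix $N\ge1$. With $h$ as in Subsection \ref{sec:shift}, let $\Psi$ add the drift $-(N+M')h$ during $[0,\tau]$. By \eqref{eq:rho}, its density satisfies
\[
\E[\varrho^2]=\exp\Big(\frac{(N+M')^2}{Lv_L}\Big)\le C_N .
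\]
Let $(\ov X,\ov Y)$ be the maximal solution on $\Z^d$ from $(0,\xi)$. For $|s|\le N/L$ and $i\in\Lambda$, \eqref{eq:h} gives
\[
0\le\zeta^i+s-\ov X^i_\tau\circ\Psi\le C_NL^{-1/2}.
\]
Since $(\ov X,\ov Y)\circ\Psi$ solves the system on $[\tau,T]$ and $q\le q^+$, \eqref{eq:comparison} yields
\[
Y^{+,s,i}_\tau\ge\ov Y^i_\tau\circ\Psi-C_NL^{-1/2}.
\]
Moreover, $\varrho$ is independent of $\F_0$, so that
\[
\E[\ov Y^i_\tau\circ\Psi]=\E[\varrho\ov Y^i_\tau]\ge\ov y(0)-\|\varrho\|_{L^2}\|\ov Y^0_\tau-\ov Y^0_0\|_{L^2}.
\]
The last norm tends to zero with $\tau$, by the right continuity of the filtration. We conclude that $m^+(s)\ge\ov y(0)-o(1)$, uniformly in $|s|\le N/L$. The opposite shift gives $m^-(s)\le\un y(0)+o(1)$.

Now \eqref{eq:boundary} with $r=N/L$ implies, in the limit, $2N(\ov y(0)-\un y(0))\le C$. As $N$ is arbitrary, $\ov y(0)=\un y(0)$.\qed

\subsection{Proof of Theorem \ref{thm:multi}}
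We may assume $a\le2$ and $\varepsilon\le1$. In the game \eqref{eq:ising}, $q^i$ does not depend on $x$, and depends on $\mu$ only through the means. The means therefore solve the system with $\xi=0$ and $\sigma=0$. We assume this from now on, and work on the canonical basis alone. In this subsection, $C$ depends only on $d$.

\subsubsection{Plans and their losses}
A \emph{plan} is a family $X^i_t=\int_0^t\alpha^i_sds+B^i_t$, $i\in\Z^d$, with controls adapted to $B$, which is $R$-periodic for some $R$. This means that $X^{i+z}=X^i\circ\theta_z$ for all $z\in R\Z^d$. The \emph{spins} of the plan are $S^i=\tanh X^i_1$. For a bounded function $F$ of finitely many spins, set
\[
\langle F\rangle_X=\avg_{z\in\Lambda_R}\E[F(\theta_zS)].
\]
The \emph{energy} and the \emph{loss} of a plan are
\begin{align*}
\mathcal H(X)&=\avg_{i\in\Lambda_R}\E\bigg[\frac12\int_0^1|\alpha^i_t|^2dt-c\log\cosh X^i_1+\sum_{k=1}^d(1-S^iS^{i+e_k})\bigg],\\
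\Delta(X)&=\mathcal H(X)-\inf\mathcal H,
\end{align*}
where the infimum runs over all plans. None of these quantities depends on the choice of the period.

Let $y_c>0$ minimize $u(y)=y^2/2-c\log\cosh y$, and note that $y_c\to\infty$ as $c\to\infty$. By \eqref{eq:lambda} with $R=1$, $\E|B^i_1|\le\varepsilon$. Jensen's inequality then gives
\[
\mathcal H(X)\ge u(y_c)-c\varepsilon+\sum_k\langle1-S^0S^{e_k}\rangle_X .
\]
Comparing with the plan whose controls are all equal to $y_c$, we obtain
\begin{equation}\label{eq:bonds}
\sum_k\langle1-S^0S^{e_k}\rangle_X\le\Delta(X)+\eta,\qquad\eta:=d(1-\tanh^2y_c)+2(c+d)\varepsilon .
\end{equation}
The number $\eta$ can be made as small as we wish by taking $c$ large and then $\varepsilon$ small.

A \emph{pattern} is a deterministic periodic element $A$ of $\{-1,1\}^{\Z^d}$. The first lemma builds a plan for a product of patterns, at a cost which is linear in the number of factors.

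\begin{lemma}[Products]\label{lem:product}
Let the plan $X$ and the pattern $A$ be $R$-periodic, let $z_1,\dots,z_N\in\Z^d$ with $N\ge1$, and let $\Pi=\prod_j\theta_{z_j}A$. There is an $R$-periodic plan $X'$ with $\Delta(X')\le N\Delta(X)$, whose spins satisfy
\[
|S'^i(\omega)-\Pi^i|\le\sum_{j=1}^N\sum_\pm\big|S^{i+z_j}(\pm\theta_{-z_j}\omega)-A^{i+z_j}\big| .
\]
\end{lemma}

\begin{proof}
The translate $(X^{i+z}\circ\theta_{-z})_i$ and the reflection $X^*(\omega)=-X(-\omega)$ are plans with the same energy as $X$. Next, let $U,V$ be plans. Replacing them by $U\wedge V$ and $U\vee V$ preserves the sum of the one-site terms of the energy. It does not increase the sum of the bond terms, since $-\tanh x\tanh y$ is submodular. Hence
\[
\Delta(U\wedge V)+\Delta(U\vee V)\le\Delta(U)+\Delta(V).
\]
Define $U\odot V=(U\wedge V)\vee(U\vee V)^*$. Losses are nonnegative, so two applications of the last inequality give
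\[
\Delta(U\odot V)\le\Delta(U\wedge V)+\Delta(U\vee V)\le\Delta(U)+\Delta(V).
\]
For signs $x,y$ we have $(x\wedge y)\vee(-(x\vee y))=xy$. Call $\max_\pm|S^i(\pm\omega)-A^i|$ the error at $i$ of a plan with respect to $A$. Minima and maxima commute with $\tanh$ and are nonexpansive for the maximum norm. Hence the error of $U\odot V$ with respect to a product $AA'$ is at most the larger of the errors of $U$ with respect to $A$ and of $V$ with respect to $A'$. It remains to combine the $N$ translates of $X$ by $\odot$, one after the other.
\end{proof}

The pattern followed by a plan is in general random. The second lemma bounds the price of treating it as deterministic. This is where the exponent $a$ enters the induction.

\begin{lemma}[Commitment]\label{lem:commit}
Let $F_1,\dots,F_n$ be Lipschitz functions on $[-1,1]^{\Lambda_R}$ and let $\kappa>0$. Suppose that $\E[F_j(S)]\le\kappa\Delta(X)$ for every $j$ and every $R$-periodic plan $X$. Then every plan $X$, of any period, satisfies
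\[
\big\langle\max_jF_j\big\rangle_X\le\kappa\Big(\Delta(X)+\frac{2d}R+\frac{\log n}{R^a}\Big).
\]
\end{lemma}

\begin{proof}
For a Lipschitz function $G$ on $\R^{\Lambda_R}$, let
\begin{equation}\label{eq:V}
V(G)=\inf_\alpha\E\bigg[\frac12\sum_{i\in\Lambda_R}\int_0^1|\alpha^i_t|^2dt+G\big((X^i_1)_{i\in\Lambda_R}\big)\bigg].
\end{equation}
Let $G_0(x)$ be the sum of the terms $-c\log\cosh x^i$ and $1-\tanh x^i\tanh x^{i+e_k}$ over the sites and the bonds contained in $\Lambda_R$. Put $G_j=G_0-R^dF_j(\tanh x)/\kappa$.

Any family of controls on $\Lambda_R$ extends to an $R$-periodic plan. Each period adds $dR^{d-1}$ bonds, and each of these costs at most $2$. The hypothesis thus gives $V(G_j)\ge R^d(\inf\mathcal H-2d/R)$ for $j\ge1$. By Lemma \ref{lem:softmin} and \eqref{eq:lambda},
\[
V\big(\min_{j\ge1}G_j\big)\ge R^d\big(\inf\mathcal H-2d/R-R^{-a}\log n\big).
\]
Now test the left hand side with the translates of a plan $X$, and average over a period. The omitted bond terms are nonnegative, so the result is at most $R^d(\mathcal H(X)-\langle\max_jF_j\rangle_X/\kappa)$.
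\end{proof}

\subsubsection{Two combinatorial lemmas}
The \emph{impurity} of $s\in[-1,1]^{\Z^d}$ in a finite set $Q$ is
\[
\iota_Q(s)=1-|\avg_Qs|=\min_{\varsigma=\pm1}\avg_Q|s-\varsigma| .
\]
The map $Q\mapsto|Q|\iota_Q$ is nondecreasing and superadditive, and $|\iota_Q(s)-\iota_Q(s')|\le\avg_Q|s-s'|$. Set
\[
\delta=2^{-d-6},\qquad\chi(x)=\min\{1,(x/\delta-1)^+\},\qquad I_L=\iota_{\Lambda_{2L}},\qquad w_L=\chi(I_L).
\]
We regard $\langle w_L\rangle_X$ as the density of defects at scale $L$.

\begin{lemma}\label{lem:geometry}
For every plan, every $L\ge1$ and every even $m\ge2$,
\begin{align}
\langle\iota_{\Lambda_{mL}}\rangle_X&\le\langle I_L\rangle_X+Cm\langle w_L\rangle_X,\label{eq:geo1}\\
\big\langle\mathbf 1_{\{\iota_{\Lambda_{mL}}\ge3\delta\}}\big\rangle_X&\le Cm\langle w_L\rangle_X .\label{eq:geo2}
\end{align}
\end{lemma}

\begin{proof}
Fix $s$ and split $\Lambda_{mL}$ into $m^d$ cells of side $L$. Call block a cube of side $2L$ made of cells, and let $\bar w$ be the average of $\chi(\iota)$ over all blocks. Give each cell the sign of the mean of $s$ on it, with $+$ for a zero mean. Let $n$ be the number of pairs of adjacent cells with different signs. Such a pair lies in a block of impurity at least $2^{-d}\ge2\delta$. Hence $n\le Cm^d\bar w$.

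Move from a uniformly chosen cell to an independent one by changing one coordinate at a time. Each step stays within a uniformly distributed line of cells, so the two signs differ with probability at most $n/m^{d-1}$. This probability bounds the fraction of cells with the minority sign. Therefore $\iota_{\Lambda_{mL}}$ exceeds the average impurity of the cells by at most $Cm\bar w$. By superadditivity,
\[
\iota_{\Lambda_{mL}}\le\bar\iota+Cm\bar w,
\]
where $\bar\iota$ is the average impurity of the $(m/2)^d$ disjoint blocks which tile $\Lambda_{mL}$. This gives \eqref{eq:geo1}. Since $x\le2\delta+\chi(x)$ on $[0,1]$, it also gives $\iota_{\Lambda_{mL}}\le2\delta+Cm\bar w$, and \eqref{eq:geo2} follows.
\end{proof}

Given $L$, let $Q=\Lambda_{2L}$ and let $Q'=\Lambda_{6L}-2L\mathbf 1$ be the concentric cube of triple side. For an $R$-periodic pattern $A$, let $\rho(A)$ be the fraction of $z\in\Lambda_R$ with $\iota_{z+Q}(A)\ge\delta/2$. Put $r=16\cdot9^d/\delta$. Products of translates make the defects both stronger and more frequent.

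\begin{lemma}\label{lem:scramble}
If $n$ is an integer with $0<n\rho(A)\le2$, there is a product $\Pi$ of $N$ translates of $A$, with $1\le N\le rn$, such that $\iota_{z+Q'}(\Pi)\ge4\delta$ for a fraction at least $\delta n\rho(A)/2$ of the points $z\in\Lambda_R$.
\end{lemma}

\begin{proof}
Say that a family of patterns separates $(x,y)\in Q'\times Q'$ if one of its members takes different values at $x$ and $y$. Suppose first that $\iota_Q(A)\ge\delta/2$, and let $v_1,\dots,v_r$ be independent and uniform on $\{-2L+1,\dots,2L\}^d$. We claim that, with probability at least $1/2$, the patterns $\theta_{v_k}A$ separate a fraction at least $16\delta$ of the pairs.

Not being separated is an equivalence relation. As long as the separated fraction is below $16\delta$, some class $G$ satisfies $|Q'\setminus G|\le16\delta|Q'|\le(4L)^d/4$. For $x,y\in Q$, the next vector $v$ then has $x-v\in G$ and $y-v\in G$ with conditional probability at least $1/2$. At least $\delta|Q|^2/4$ pairs $(x,y)\in Q\times Q$ have $A^x\ne A^y$. Hence the separated fraction increases by at least $9^{-d}\delta/8=2/r$ in conditional expectation. The total increase is at most $1$, which proves the claim.

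For a general $A$, take $u_1,\dots,u_n$ uniform on $\Lambda_R$ and $v_{j,k}$ as above, for $j\le n$ and $k\le r$. Keep each pattern $\theta_{u_j+v_{j,k}}A$ with probability $1/2$, and let $\Pi$ be the product of those kept. All these choices are independent.

With probability $1-(1-\rho(A))^n\ge n\rho(A)/3$, some $j$ has $\iota_{u_j+Q}(A)\ge\delta/2$. By the claim, the $rn$ patterns separate a fraction at least $16\delta$ of the pairs with probability at least $n\rho(A)/6$. Condition on vectors $u_j,v_{j,k}$ for which this happens. Each separated pair receives opposite signs from $\Pi$ with probability $1/2$. Since
\[
\iota_{Q'}(\Pi)\ge\tfrac12\big(1-(\avg_{Q'}\Pi)^2\big)=\avg_{x,y\in Q'}\mathbf 1_{\{\Pi^x\ne\Pi^y\}},
\]
the conditional mean of $\iota_{Q'}(\Pi)$ is at least $8\delta$. So $\iota_{Q'}(\Pi)\ge4\delta$ with conditional probability at least $4\delta$, and thus with probability at least $\delta n\rho(A)/2$.

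The law of $\Pi$ is translation invariant, so this probability is the expected fraction in the statement. Choose a realization where the fraction is at least its mean. The product is not empty, because the fraction is positive.
\end{proof}

\subsubsection{The induction on scales}
Let $\beta=(a-1)/(6d)$. We choose large integers $b$, $L_0$, $L_1$ and then a small $\eta$, in this order, depending only on $d$ and $a$. Constants $C_b$ depend only on $d$, $a$ and $b$. The \emph{scales} are the numbers $L_0b^k$, $k\ge0$. We prove that, at every scale $L$,
\begin{equation}\label{eq:H}
\langle w_L\rangle_X\le L^{-\beta}+L^{1+\beta}\Delta(X)\qquad\text{for every plan }X.
\end{equation}

\smallbreak\noindent\emph{Step 1: the first scales.}
We have $I_L\le\avg_{i,j\in\Lambda_{2L}}(1-S^iS^j)$, and $1-xz\le(1-xy)+(1-yz)$ on $[-1,1]^3$. Summing along lattice paths and using \eqref{eq:bonds} gives $\langle I_L\rangle_X\le CL(\Delta(X)+\eta)$. Also $w_L\le I_L/\delta$. If $L_0$ is large and $\eta\le L_1^{-1-2\beta}$, then both $w_L$ and $I_L$ obey the bound \eqref{eq:H} for $L_0\le L\le L_1$.

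If \eqref{eq:H} holds at all scales below a scale $\ell$, then iterating \eqref{eq:geo1} with $m=2b$ gives $\langle I_\ell\rangle_X\le C_bL_0^{-\beta}+C_b\ell^{1+\beta}\Delta(X)$. Put $\vartheta=\delta/(4rb^2)$. For $L_0$ large we get
\begin{equation}\label{eq:pure}
\langle I_\ell\rangle_X\le8^{-d}\vartheta+C_b\ell^{1+\beta}\Delta(X).
\end{equation}

In Steps 2--4, $L>L_1$ is a scale such that \eqref{eq:H} holds at all smaller scales. The cubes $Q,Q'$ and the fraction $\rho$ refer to this $L$. Define
\[
g_z(s,A)=\big(\avg_{z+Q'}|s-A|-\vartheta\big)^+ .
\]

\smallbreak\noindent\emph{Step 2: deterministic patterns.}
We show that, for every $R$ and all $R$-periodic $X$ and $A$,
\begin{equation}\label{eq:det}
\rho(A)\le\tfrac14L^{-\beta}+\tfrac14L^{1+\beta}\Delta(X)+C\mathcal E,\qquad\mathcal E:=\avg_{z\in\Lambda_R}\E[g_z(S,A)].
\end{equation}
Suppose that $\rho=\rho(A)>0$, and let $n=\min\{b^2,\lceil1/\rho\rceil\}$, so that $n\rho\le2$. Take $\Pi$ from Lemma \ref{lem:scramble} and the corresponding plan $X'$ from Lemma \ref{lem:product}. Since $2N\vartheta\le\delta/2$, the quantity $\avg_{z+Q'}|S'-\Pi|$ is at most $\delta/2$ plus a sum of $2N$ variables, each distributed as some $g_{z+z_j}(S,A)$. By Markov's inequality,
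\[
\big\langle\mathbf 1_{\{\iota_{Q'}\ge3\delta\}}\big\rangle_{X'}\ge\frac{\delta n\rho}2-\frac{4rn}\delta\,\mathcal E .
\]
By \eqref{eq:geo2} with $m=6b$ and by \eqref{eq:H}, both at scale $L/b$, the left hand side is at most $Cb\big((L/b)^{-\beta}+(L/b)^{1+\beta}rn\Delta(X)\big)$. We divide by $n$ and use $1/n\le b^{-2}+\rho$:
\[
\rho\le Cb^{1+\beta}L^{-\beta}(b^{-2}+\rho)+Cb^{-\beta}L^{1+\beta}\Delta(X)+C\mathcal E .
\]
Fix $b$ with $Cb^{-\beta}\le1/8$, which implies $Cb^{\beta-1}\le1/8$. For $L_1$ large we also have $Cb^{1+\beta}L^{-\beta}\le1/2$, and \eqref{eq:det} follows.

\smallbreak\noindent\emph{Step 3: the spins are close to a coarse pattern.}
Let $\ell$ be the largest scale not exceeding $L^{1-3\beta}$. It exists if $L_1$ is large, and
\[
\ell\ge L^{1-3\beta}/b,\qquad\ell^{1+\beta}\le L^{1-2\beta}.
\]
Let $\bar I=\avg_{y\in\Lambda_{8L}}I_\ell\circ\theta_y$, a function of the spins in $\Lambda_{16L}$. For a $16L$-periodic plan, $\E[\bar I(S)]\le2^d\langle I_\ell\rangle_X$. By \eqref{eq:pure}, Lemma \ref{lem:commit} applies on $\Lambda_{16L}$ to the two functions $0$ and $\bar I-4^{-d}\vartheta$. Thus, for every plan,
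\begin{equation}\label{eq:conc}
\big\langle(\bar I-4^{-d}\vartheta)^+\big\rangle_X\le C_bL^{1-2\beta}\big(\Delta(X)+L^{-1}\big).
\end{equation}
For $s\in[-1,1]^{\Z^d}$, let $A(s)$ be equal, on each cell $u$ of the grid of mesh $\ell$, to the sign of $\avg_us$. Then $\avg_u|s-A(s)|=\iota_u(s)\le2^dI_\ell(\theta_ys)$ for every $y\in u-\ell\mathbf 1$. Summing over the cells which meet $z+Q'$, we find $\avg_{z+Q'}|s-A(s)|\le4^d\bar I(\theta_{z-4L\mathbf 1}s)$. Hence
\begin{equation}\label{eq:g}
g_z(s,A(s))\le4^d\big(\bar I(\theta_{z-4L\mathbf 1}s)-4^{-d}\vartheta\big)^+ .
\end{equation}

\smallbreak\noindent\emph{Step 4: random patterns.}
Let $R$ be the smallest multiple of $\ell$ with $R\ge L^{1+3\beta}$. Let $\mathcal A$ be the set of $R$-periodic patterns which are constant on the cells of side $\ell$. Since $6d\beta=a-1$,
\begin{equation}\label{eq:entropy}
\frac{2d}R+\frac{\log|\mathcal A|}{R^a}\le\frac{2d}R+\frac{(R/\ell)^d}{R^a}\le C_bL^{-1-3\beta}.
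\end{equation}
Let $\Lambda^\circ$ be the set of $z$ with $z+Q'\subset\Lambda_R$. It contains all but a fraction $CL^{-3\beta}$ of $\Lambda_R$. Put $\bar g(s,A)=R^{-d}\sum_{z\in\Lambda^\circ}g_z(s,A)$. By \eqref{eq:det} and $g_z\le2$, for a suitable $C$ the functions
\[
F_A(s)=\rho(A)-\tfrac14L^{-\beta}-C\bar g(s,A)-CL^{-3\beta},\qquad A\in\mathcal A,
\]
satisfy the hypothesis of Lemma \ref{lem:commit} with $\kappa=L^{1+\beta}/4$. By \eqref{eq:entropy}, every plan satisfies
\begin{equation}\label{eq:max}
\big\langle\max_{A\in\mathcal A}F_A\big\rangle_X\le\tfrac14L^{1+\beta}\Delta(X)+C_bL^{-2\beta}.
\end{equation}

Given $s$, let $A\in\mathcal A$ agree with $A(s)$ on $\Lambda_R$. If $z\in\Lambda^\circ$ and $w_L(\theta_zs)>0$, then $\iota_{z+Q}(s)>\delta$. So either $\iota_{z+Q}(A)\ge\delta/2$, or $\avg_{z+Q}|s-A|\ge\delta/2$. In the second case $g_z(s,A)\ge3^{-d}\delta/2-\vartheta\ge3^{-d}\delta/4$. Therefore
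\begin{align*}
\avg_{z\in\Lambda_R}w_L(\theta_zs)&\le\rho(A)+C\bar g(s,A)+CL^{-3\beta}\\
&\le\max_{A'\in\mathcal A}F_{A'}(s)+\tfrac14L^{-\beta}+C\bar g(s,A(s))+CL^{-3\beta}.
\end{align*}
We apply $\langle\cdot\rangle_X$ and use \eqref{eq:max}, \eqref{eq:g} and \eqref{eq:conc}:
\[
\langle w_L\rangle_X\le\tfrac14L^{-\beta}+C_bL^{-2\beta}+\big(\tfrac14L^{1+\beta}+C_bL^{1-2\beta}\big)\Delta(X).
\]
For $L_1$ large this implies \eqref{eq:H}. The induction is complete, and so \eqref{eq:pure} holds at every scale.

\subsubsection{Conclusion}
The extremal solutions $\ov X,\un X$ and their iterates are $1$-periodic plans. By periodicity, the derivative of the terminal part of $\mathcal H$ in an $R$-periodic direction $Z$ is $-\avg_{i\in\Lambda_R}\E[q^iZ^i_1]$. The proof of Lemma \ref{lem:projection} thus applies to $\mathcal H$, with sums replaced by averages over a period. It gives $\mathcal H((X\wedge\ov X)\vee\un X)\le\mathcal H(X)$. Hence there are plans between $\un X$ and $\ov X$ with arbitrarily small loss. Let $\un S,\ov S$ be the spins of $\un X,\ov X$. By \eqref{eq:pure}, at every scale $\ell$,
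\begin{equation}\label{eq:final}
\E\Big[\max\big\{\avg_{\Lambda_{2\ell}}\ov S,\,-\avg_{\Lambda_{2\ell}}\un S\big\}\Big]\ge1-\vartheta\ge\frac12 .
\end{equation}

If $G$ is a Lipschitz function of finitely many variables $B^i_t$, the Gaussian Poincar\'e inequality and \eqref{eq:lambda} show that $\avg_{z\in\Lambda_R}G\circ\theta_z$ has variance $O(R^{-a})$. By density, such averages converge to $\E[G]$ in $L^2$ for every $G\in L^2$. Finally, $q$ is an odd function of the means, so $\un X=\ov X^*$ and $\E[\un S^0]=-\E[\ov S^0]$. Letting $\ell\to\infty$ in \eqref{eq:final} gives $\E[\ov S^0]\ge1/2$.\qed

\subsection{Proof of Corollary \ref{cor}}
If $a\le1$, then $v_L\ge\min_{i,j\in\Lambda_L}\gamma(i-j)\ge1/(CL)$. Theorem \ref{thm:unique} gives Claims 2 and 3.

If $a>1$, put $a'=\min\{a,3/2\}<d$. Then $\lambda_R\le\sum_{|i|_\infty<R}\gamma(i)\le CR^{d-a'}$. For a large number $m$, Theorem \ref{thm:multi} therefore applies to the noise $B/m$. Multiplying the states and the controls by $m$, and the costs by $m^2$, gives a game driven by $B$ which satisfies Assumption \ref{ass} and has two distinct strong equilibria. Choosing between them by an independent coin toss at time $0$ produces a weak equilibrium which is not strong. So Claims 2 and 3 fail.\qed

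\section{Examples}\label{sec:ex}

\subsection{Costs}
Let $U,V,\psi:\R\to\R$ be convex $C^2$ functions with bounded first and second derivatives. Assumption \ref{ass} holds for
\[
\Phi(t,\mu)=\int U\,d\mu^0+\sum_{k=1}^d\iint V(x-y)\,\mu^0(dx)\mu^{e_k}(dy)-\psi([\mu^0]).
\]
The players are attracted by the neighbouring populations and imitate their own. In general this game depends on the whole laws and does not reduce to a system for the means.

\subsection{Noises}

\begin{example}[Power laws]
The function $\gamma(i)=\epsilon^2(1+|i|^2)^{-a/2}$ is a mixture of Gaussian kernels, hence a covariance. Let $d\ge2$. If $a\le1$, the game \eqref{eq:ising} has a unique equilibrium for all $c\ge4d$ and all $\epsilon>0$. If $a>1$, the same game has several equilibria when $c$ is large and $\epsilon$ is small.
\end{example}

\begin{example}[Independent noises]
Let $\gamma(i)=\epsilon^2\mathbf 1_{\{i=0\}}$ with $\epsilon>0$, so that $v_L=\epsilon^2L^{-d}$ and $\lambda_L=\epsilon^2$. For $d=1$, every game satisfying Assumption \ref{ass} has a unique equilibrium. For $d\ge2$ uniqueness can fail, but only for countably many translates of a given initial condition.
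\end{example}

\begin{example}[Sectoral noises]
Let $1\le k\le d$. Suppose that populations with the same first $k$ coordinates share one Brownian motion, and that different groups have independent ones. Then $v_L=L^{-k}$ and $\lambda_L=L^{d-k}$. This noise forces uniqueness in all games satisfying Assumption \ref{ass} if and only if $k=1$.
\end{example}

\appendix

\section{The price of choosing an objective in advance}\label{app}

\begin{lemma}\label{lem:softmin}
For Lipschitz functions $G_1,\dots,G_n$ on $\R^{\Lambda_R}$, the values \eqref{eq:V} satisfy
\[
V\big(\min_jG_j\big)\ge\min_jV(G_j)-\lambda_R\log n .
\]
\end{lemma}

\begin{proof}
By uniform approximation, we may assume that the $G_j$ are smooth with bounded derivatives. Add to $(B^i)_{i\in\Lambda_R}$ an independent Brownian motion with covariance $\epsilon I$, and let the controls depend on it. This changes each value by $O(\sqrt\epsilon)$, because the terminal costs are Lipschitz and a control becomes adapted to $B$ once the additional path is frozen. It is therefore enough to treat an invertible covariance matrix $\Sigma$, with largest eigenvalue $\lambda$.

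By the classical theory of uniformly parabolic control problems (see \cite{FS}), the value function $u_j$ for $G_j$ is a smooth solution, with bounded gradient, of
\[
\partial_tu_j+\tfrac12\tr(\Sigma\nabla^2u_j)-\tfrac12|\nabla u_j|^2=0,\qquad u_j(1,\cdot)=G_j,
\]
and $V(G_j)=u_j(0,0)$. Set $u=-\lambda\log\sum_je^{-u_j/\lambda}$. Let $\mathsf C$ be the covariance matrix of the vectors $\nabla u_j$ under the probability weights $e^{(u-u_j)/\lambda}$. Differentiating, we get
\[
\partial_tu+\tfrac12\tr(\Sigma\nabla^2u)-\tfrac12|\nabla u|^2=\tfrac12\tr\big((I-\Sigma/\lambda)\mathsf C\big)\ge0 .
\]
It\^o's formula then gives $u(0,0)\le\E[\frac12\int_0^1|\alpha_t|^2dt+u(1,X_1)]$ for every control. The lemma follows from $u(1,\cdot)\le\min_jG_j$ and $u(0,0)\ge\min_ju_j(0,0)-\lambda\log n$.
\end{proof}

\end{document}
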